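\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The maximum of the top path at all scales]{The maximum of the top path in alternating sign matrices: optimal rate of convergence and tails at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uniformly random alternating sign matrices of order $N$ form the domain-wall six-vertex model at $\Delta=1/2$. Ayyer, Chhita and Johansson proved that the maximum of their topmost level line has a GOE Tracy--Widom limit. We describe the distribution of this maximum over its whole range. The rate of convergence is exactly $N^{-2/3}$, and we compute the first correction term. We also obtain the logarithmic asymptotics of both tails, with explicit rate functions, for deviations of every size beyond the fluctuation scale. In particular, the lower tail is $\exp(-(1+o(1))|s|^3/24)$ throughout the moderate range, and it obeys a large deviation principle with speed $N^2$. The lower tail is obtained from an orthogonal polynomial ensemble hidden in totally symmetric self-complementary plane partitions.
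\end{abstract}

\maketitle

\section{Introduction}

The six-vertex model is a probability measure on those orientations of a square grid in which two arrows enter and two arrows leave each vertex. It has three weights $a,b,c$, and its phase is determined by $\Delta=(a^2+b^2-c^2)/(2ab)$. Under domain wall boundary conditions, the configurations on the $N\times N$ grid correspond to alternating sign matrices (ASMs) of order $N$, and $a=b=c$ gives the uniform measure. A large uniform ASM vanishes on a region around each corner. This paper concerns the size of the largest triangle of zeros in a corner or, equivalently, the maximum of the path which bounds this frozen region.

Free-fermionic models indicate what to expect. At $\Delta=0$ the frozen boundary converges to the Airy process \cite{Joh05}. For the related growth models and for longest increasing subsequences, much more than a limit law is known. The two tails satisfy large deviation principles with different speeds \cite{Joh00}, and the cubic lower tail of the Tracy--Widom law persists for moderate deviations \cite{BDMMZ,LMR}. Finite-size corrections are combinations of derivatives of the limit law \cite{Bor1}. Corrections of this form to the GOE law were derived for random involutions, under some hypotheses, in \cite{Bor2}.

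For uniform ASMs, the arctic curve was predicted by Colomo and Pronko \cite{CP10} and proved by Aggarwal \cite{Agg}, and Gorin \cite{Gor} found the fluctuations at its tangency points. Ayyer, Chhita and Johansson \cite{ACJ} proved that the maximum of the top path converges in distribution to the GOE Tracy--Widom law, and conjectured an Airy limit for the path. Li \cite{Li} obtained the GUE law on the diagonal by proving a determinant formula conjectured by Colomo and Pronko \cite{CP25}. Liao \cite{Liao} proved convergence to the Airy line ensemble, and Liao and Zhang \cite{LZ} extended this to all weights with $a,b\le c$. For the height of the top path at one point, \cite{LZ} also gives an upper-tail large deviation principle and the bound $Ce^{-cM^{3/2}}$ for deviations of size $MN^{1/3}$ in either direction. The sharp cubic lower tail and the lower-tail large deviations of that height are listed there as open.

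In this paper we strengthen the theorem of \cite{ACJ} to a description of the law of the maximum at every scale. We find the optimal rate of convergence together with the first correction term, and we find the exponential order of both tails for all deviations, up to the extreme values of the maximum. We are not aware of an earlier convergence rate for this maximum, or of an earlier sharp result on its lower tail. The upper-tail rate function for deviations of order $N$ is the counterpart for the maximum of \cite[Theorem 1.5]{LZ}; on that side, what we add is the exact asymptotics and their uniformity.

The number of ASMs of order $N$ is
\[
A_N=\prod_{j=0}^{N-1}\frac{(3j+1)!}{(N+j)!}
\]
by theorems of Zeilberger \cite{Zei} and Kuperberg \cite{Kup}, and by Andrews \cite{And} the same number counts totally symmetric self-complementary plane partitions (TSSCPPs). As in \cite{ACJ}, we start from Zeilberger's stronger theorem on gog and magog trapezoids, which moves the problem to TSSCPPs. We also use polynomials found by Ayyer and Chhita \cite{AC}, and the contour integral for their coefficients from \cite{ACJ}.

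The lower tail needs another approach, since there the Fredholm series is far smaller than its terms. We compare the square of the distribution function with a gap probability of an orthogonal polynomial ensemble whose recurrence coefficients are explicit. This ensemble comes from a tridiagonal operator of the kind that Casper and Zurri\'an \cite{CZ} found to commute with the Pascal matrix. We have no formula for its weight, and so we work with the recurrence coefficients.

Section~\ref{sec:main} contains the precise statements and the plan of the proofs.

\section{Formulations and the main result}\label{sec:main}

\subsection{The top path}
An ASM is a square matrix with entries in $\{0,\pm1\}$ in which the nonzero entries of each row and each column alternate in sign and add up to $1$. Let $N=n+1$, and let $(a_{i,j})$ be a uniformly random ASM of order $N$. The level lines of its corner sums form a family of paths, and the top path $T_n$ is the one that bounds the region of zeros at the top left corner. We only need its maximum, which in the coordinates of \cite[Sections 2.1 and 3.3]{ACJ} is
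\[
\max T_n=N-\min\{i+j:\ a_{i,j}\neq0\}\in\{-1,0,\dots,n-1\}.
\]
Thus $\max T_n<k$ means that $a_{i,j}=0$ whenever $i+j\le N-k$.

\subsection{The GOE Tracy--Widom distribution}
The GOE and GUE distribution functions are
\begin{equation}\label{eq:F1}
F_1(s)=\det\big(I-\Ai(x+y+s)\big)_{L^2(0,\infty)},\qquad F_2(s)=\det(I-\mathbf K_{\Ai})_{L^2(s,\infty)},
\end{equation}
where $\mathbf K_{\Ai}(x,x')=\int_0^\infty\Ai(x+y)\Ai(x'+y)\dd y$; see \cite{TW,FS}. The derivatives of $F_1$ decay faster than exponentially at $+\infty$. As $s\to-\infty$, the Painlev\'e~II representation \cite{TW,BBD} gives
\begin{equation}\label{eq:F1tail}
\log F_1(s)\sim-\frac{|s|^3}{24},\qquad \frac{F_1^{(j)}(s)}{F_1(s)}=O(|s|^{2j}),\qquad \log\frac{F_1(s)^2}{F_2(s)}=O(|s|^{3/2}).
\end{equation}
In the same limit, Bothner's eigenvalue asymptotics \cite{Bot} give
\begin{equation}\label{eq:Bothner}
\log\big(1-\|\mathbf K_{\Ai}\|_{L^2(s,\infty)}\big)=O(|s|^{3/2}).
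\end{equation}

\subsection{Statement of the main result}
For an integer $0\le k\le n$ put
\begin{equation}\label{eq:scal}
h=2\cdot3^{1/6}N^{-1/3},\qquad s=h\Big(k+\frac23-(\sqrt3-1)N\Big),\qquad \ell=N+k,\qquad\rho=\frac\ell N.
\end{equation}
The rate functions are, for $1\le\rho\le\sqrt3$,
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(\rho)={}&\tfrac14(2-\rho)^2\log(2-\rho)+\tfrac14(2+\rho)^2\log(2+\rho)-(\rho-1)^2\log(\rho-1)\\
&-(\rho+1)^2\log(\rho+1)+\tfrac14\rho^2\log\frac{16\rho^6}{27}+\log2,
\end{split}
\end{equation}
and, for $\sqrt3\le\rho\le2$,
\[
\Psi(\rho)=\int_{\sqrt3}^{\rho}\log\frac{1+\sqrt{\sigma^2-3}}{1-\sqrt{\sigma^2-3}}\dd\sigma .
\]

\begin{thm}\label{thm:main}
Let $n\to\infty$.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$, uniformly in $0\le k\le n$,
\[
\PP[\max T_n<k]=F_1(s)+h^2\Big(\frac3{80}s^2F_1'(s)-\frac{11}{45}F_1''(s)\Big)+O(N^{-1+\varepsilon}).
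\]
If $s$ is bounded from below, the error is $O(N^{-1})$.
\item[(ii)] For every sequence $k=k(n)\ge0$ with $s\to-\infty$,
\[
\log\PP[\max T_n<k]\sim-N^2\,\Phi(\rho).
\]
\item[(iii)] For every sequence $k=k(n)<n$ with $s\to+\infty$,
\[
\log\PP[\max T_n\ge k]\sim-N\,\Psi(\rho).
\]
If moreover $\rho$ stays away from $2$, then, with $t=\sqrt{\rho^2-3}$,
\[
\PP[\max T_n\ge k]\sim\frac{1-t}{3+t}\sqrt{\frac{27(1-t^2)}{16\pi N\rho\,t^3}}\;e^{-N\Psi(\rho)}.
\]
\end{enumerate}
\end{thm}

The main theorem of \cite{ACJ} is (i) with the error $o(1)$. The function $\tau^2\Phi(1/\tau)$ and its derivative vanish at $\tau=1/\sqrt3$, and differentiating it twice gives
\begin{equation}\label{eq:Phiint}
\tau^2\Phi(1/\tau)=2\int_{1/\sqrt3}^{\tau}(\tau-\sigma)\log\frac{2(4\sigma^2-1)}{1-\sigma^2}\dd\sigma .
\end{equation}
Hence $\Phi>0$ on $[1,\sqrt3)$, and $\Phi(\rho)\sim(\sqrt3-\rho)^3/\sqrt3$ near $\sqrt3$. For $1\ll|s|\ll N^{2/3}$ the exponents in (ii) and (iii) are therefore $-|s|^3/24$ and $-\frac23s^{3/2}$, as for $F_1$ itself. At the other end, $\Phi(1)=\frac12\log\frac{27}{16}=\lim N^{-2}\log A_N$. Part (ii) is a statement on the logarithmic scale only, and it does not settle the question in \cite{LZ} about the height at a fixed point.

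\begin{cor}\label{cor}
Let $\mu_j=\int s^j\dd F_1(s)$, and let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] We have $\max_k|\PP[\max T_n<k]-F_1(s)|\asymp N^{-2/3}$. No other choice of $s$ as an affine function of $k$ makes this quantity $o(N^{-2/3})$.
\item[(b)] Uniformly in $k$, we have $\PP[\max T_n=k]=hF_1'(s+h/2)+O(N^{-1+\varepsilon})$.
\item[(c)] All moments of $h(\max T_n-(\sqrt3-1)N)$ converge to those of $F_1$, and
\[
\mathbb E[\max T_n]=(\sqrt3-1)N+\frac{\mu_1}h-\frac76-\frac{3\mu_2}{80}h+O(N^{-2/3+\varepsilon}).
\]
\end{enumerate}
\end{cor}

For $n=6$ the four terms in (c) add up to $2.853$, and the exact mean, from \cite[Table 1]{ACJ}, is $2.861$.

\begin{proof}
By (i), an affine function with error $o(h^2)$ equals $s+h^2(\alpha s+\beta)$ with $\alpha,\beta$ bounded. Along a subsequence we would obtain $\frac3{80}s^2F_1'-\frac{11}{45}F_1''=(\alpha s+\beta)F_1'$ with constant $\alpha,\beta$, and this equation has no nonzero integrable solution $F_1'$. This gives (a). Part (b) is the difference of (i) at $k+1$ and at $k$. By (ii) and (iii), both tails are at most $Ce^{-c|s|^{3/2}}$ uniformly in $n$, so the moments converge. Finally, $\mathbb E[\max T_n]=\sum_{k\in\mathbb Z}(\mathbf 1_{k>1/2}-\PP[\max T_n<k])$. Apply (i) for $|s|\le\log N$, and replace the sum by an integral using the Euler--Maclaurin formula.
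\end{proof}

In Section~\ref{sec:tsscpp} we pass to TSSCPPs and state the exact formulas that we need. Section~\ref{sec:fluct} proves (i) and (iii), and (ii) when $|s|$ is at most a small multiple of $(\log N)^{2/3}$. The rest of (ii) is proved in Section~\ref{sec:lower}. The exact formulas are derived in Section~\ref{sec:deriv}. The letters $C$ and $c$ in estimates denote positive constants which may change from line to line.

\section{ASMs and TSSCPPs}\label{sec:tsscpp}

\subsection{Magog trapezoids and paths}
Write $f[r]$ for the coefficient of $z^r$ in a power series $f(z)$, and set
\[
u=z(1+z),\qquad V_m=\operatorname{span}(1,u,\dots,u^{m-1}).
\]
The values $f(0)$ and $f(1)$ always refer to the variable $z$. For a set $S$ of $N$ nonnegative integers, let $M_S=\det(u^i[r])_{0\le i<N,\,r\in S}$.

\begin{lem}\label{lem:minors}
We have $M_S\ge0$, and $\PP[\max T_n<k]$ equals
\[
\FF=\FF(N,\ell):=\frac1{A_N}\sum_{S\subset\{0,\dots,\ell-1\}}M_S .
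\]
\end{lem}

\begin{proof}
The ASMs with $\max T_n<k$ are in bijection with $(n,k)$-gog trapezoids \cite[Section 3.3]{ACJ}. By \cite[Lemma 1]{Zei}, these are equinumerous with $(n,k)$-magog trapezoids. The latter are the arrays of positive integers $m_{i,j}$, with $1\le j\le i\le n$ and $i-j<k$, such that $m_{i+1,j}\le m_{i,j}\le m_{i+1,j+1}$ and $m_{i,j}\le j+1$.

For $0\le a\le n$, let $\pi^a_d$ count the entries larger than $n+1-a$ on the diagonal $i-j=d$. The inequalities say exactly that $\pi^0\subseteq\dots\subseteq\pi^n$ are strict partitions with at most $k$ parts, and that the parts of $\pi^a$ are at most $a$. Encode $\pi^a$ by the path which at time $\tau=a,a-1,\dots,0$ is at $a+\#\{d:\pi^a_d>\tau\}$. Its steps are $0$ or $1$, so its endpoint has generating function $u^a$. Containment of the partitions means that the paths do not meet, and the bound on the number of parts means that all endpoints are less than $\ell$. The Lindstr\"om--Gessel--Viennot lemma completes the proof.
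\end{proof}

\subsection{Exact formulas}
Let $\la f,g\ra=\sum_{r\ge0}f[r]g[r]$. We write $\la f,g\ra_<$ and $\la f,g\ra_\ge$ for the parts of this sum with $r<\ell$ and $r\ge\ell$. Let $E=(1+z)/(1-z)$, let $C_i$ be the Catalan numbers, and define
\begin{equation}\label{eq:g}
g_m=\sum_{i=0}^{m-1}(-1)^{m-1-i}(3i+2)\,C_i\,\frac{(m+i)!\,(2m-i-1)!}{(m-i-1)!\,(2m+i)!}\,u^i .
\end{equation}
The coefficients in \eqref{eq:g} are the numbers $p(m-1,m-1-i,0)$ of \cite{AC,ACJ}. With $g_0=0$, put
\[
w_m=g_{m+1}-g_m,\qquad b_m=g_{m+1}+g_m\qquad(m\ge0).
\]
Both have degree $m$ in $u$, with leading coefficient
\[
\lambda_m=\frac{(2m)!\,(2m+1)!}{m!\,(3m+1)!}=\frac{A_m}{A_{m+1}} .
\]
Since $g_m(0)=(-1)^{m-1}$ for $m\ge1$, we have $b_m(0)=0$ for $m\ge1$.

\begin{prop}\label{prop:exact}
We have $b_m(1)=1$ for all $m$, and
\begin{align}
\FF&=\sum_{p\ge0}(-1)^p\sum_{N>m_1>\dots>m_p\ge0}\ \sum_{\ell\le r_1<\dots<r_p}\det\big(w_{m_a}[r_b]\big)_{a,b=1}^p,\label{eq:series}\\
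\FF^2&=A_N^{-2}\det\big(\la u^i,Eu^j\ra_<\big)_{0\le i,j<N}=\det(I-\mathbf K),\label{eq:square}
\end{align}
where $\mathbf K(r,r')=\sum_{m<N}(Eb_m)[r]\,w_m[r']$ for $r,r'\ge\ell$.
\end{prop}

For the lower tail we need a second structure. Let $Y_c$ be the operator on polynomials whose matrix in the basis $z^r$ is symmetric and tridiagonal, with
\begin{equation}\label{eq:Y}
Y_c(r-1,r)=r(r^2-c^2),\qquad Y_c(r,r)=(2r+1)\Big(r^2+r-\frac{c^2-1}2\Big).
\end{equation}
Define
\begin{equation}\label{eq:P}
P_m=(2m+1)\sum_{j=0}^m(-1)^{m-j}\binom{2j}j\frac{(m+j)!\,(2m-j)!}{(m-j)!\,(2m+j+1)!}\,u^j,\qquad Q_m=(1+2z)\,b_m .
\end{equation}
The leading coefficient of $P_m$ is again $\lambda_m$.

\begin{prop}\label{prop:Y}
We have $\la Q_m,P_{m'}\ra=\delta_{m,m'}$, and for every real $c$,
\[
Y_cP_m=\alpha_mQ_m,\qquad Y_cQ_m=\beta_{m+1}P_{m+1}+\gamma_mP_m+\beta_mP_{m-1},
\]
where
\begin{gather*}
\alpha_m=(m+\tfrac12)\big((2m+1)^2-c^2\big),\qquad\beta_m=3m(4m^2-c^2)\frac{9m^2-1}{4m^2-1},\\
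\gamma_m=\frac{27}2\alpha_m+24(2m+1)-\frac{15(c^2-1)}{4(2m+1)} .
\end{gather*}
\end{prop}

Both propositions are proved in Section~\ref{sec:deriv}.

\section{Fluctuations and the upper tail}\label{sec:fluct}

\subsection{Two asymptotic results}
The following estimates are proved in Section~\ref{subsec:asymp}. Note that $g_m[r]=0$ for $r>2m-2$.

\begin{prop}\label{prop:global}
Write $\sigma=(r+\frac12)/m$ and $t=\sqrt{\sigma^2-3}$, and let $\sigma<2$.
\begin{enumerate}
\item[(a)] There is $\varepsilon_0>0$ such that $|g_m[r]|\le C$ for $\sigma\ge\sqrt3-\varepsilon_0$.
\item[(b)] Uniformly for $\sigma\ge\sqrt3$, we have $|g_m[r]|\le e^{-m\Psi(\sigma)+o(m)}$ and $|w_{m-1}[r]|\le Cm^{-2/3}e^{-\frac34m\Psi(\sigma)}$.
\item[(c)] If $\sigma>\sqrt3$ stays away from $2$ and $mt^3\to\infty$, then
$g_m[r]\sim\frac{1-t}{3+t}\sqrt{\frac{27}{4\pi m\sigma t}}\,e^{-m\Psi(\sigma)}$.
\end{enumerate}
Moreover $\Psi(2)=\log\frac{27}{16}$.
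\end{prop}

Define $W_0$ and $W_1$, independent of $h$, by
\begin{equation}\label{eq:W}
W_0+h^2W_1=\frac1{2\pi\ii}\int_{2+\ii\mathbb R}\frac\omega2\,e^{\omega^3/3-(x+y)\omega}\Big[1-h^2\Big(\frac{5\omega^2}{36}+\frac{3\omega^5}{80}+\frac{y\omega^3}{72}\Big)\Big]\dd\omega .
\end{equation}
In particular $W_0(x,y)=-\frac12\Ai'(x+y)$. We set $w_m=0$ for $m<0$.

\begin{prop}\label{prop:local}
Let $x=h(r+\frac76-\sqrt3N)$ and $y=\sqrt3h(N-m-\frac12)$. Uniformly for $1\le M\le\log N$, $x\ge-M$ and $y>0$,
\[
W(x,y):=\frac{w_m[r]}{\sqrt3h^2}=W_0(x,y)+h^2W_1(x,y)+O\big(h^3e^{CM}e^{-x-y}\big).
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}(i) and (iii)}

\begin{proof}[Proof of (i)]
Let $M=\max(1,-s)$. It suffices to prove (i) with the error $O(h^3e^{CM^{3/2}})$ for $M\le4(\log N)^{1/3}$. Indeed, at the end of this range and beyond it the two main terms are $O(N^{-2})$ by \eqref{eq:F1tail}, and $\FF$ is monotone in $k$.

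The $p$th term of \eqref{eq:series} is $(-\sqrt3h^2)^p\sum\det(W(x_a,y_b))$. Here $x_1<\dots<x_p$ run over $s+h(\frac12+\mathbb Z_{\ge0})$, and $y_1<\dots<y_p$ run over $\sqrt3h(\frac12+\mathbb Z_{\ge0})$. Put $\kappa(x,y)=\exp(-\frac12x_+-\frac12(y-M)_+)$. Then $|W|$ and $|W_0|$ are at most $CM^{1/4}\kappa$. The function $h^{-3}(W-W_0-h^2W_1)$, and each fixed derivative of $W_0$ or $W_1$, is $O(e^{CM}\kappa)$.

Expand the determinant to order $h^2$, one column at a time. In the variables $x_1,y_1$ and the gaps $x_{a+1}-x_a$, $y_{b+1}-y_b$, the sum is a product of midpoint and trapezoidal rules on half-lines, because the summand vanishes when a gap does. Apply the Euler--Maclaurin formula to one variable at a time. Each remainder is a sum of $O(p^C)$ determinants in which a bounded number of rows and columns have been modified. By Hadamard's inequality, the $p$th term is therefore
\[
I_{p,0}(s)+h^2I_{p,1}(s)+O\Big(h^3e^{CM}\,\frac{p^{p/2}(CM^{9/4})^p}{(p!)^2}\Big),
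\]
where $I_{p,0}$ and $I_{p,1}$ do not depend on $N$. The errors add up to $O(h^3e^{CM^{3/2}})$.

It remains to identify the coefficients, and for this we insert \eqref{eq:W}. The identity of Schur and Littlewood for the sum of all Schur functions \cite[I.5, Example 4]{Mac} gives
\begin{align*}
h^p\sum_{x_1<\dots<x_p}\det(e^{-\omega_ax_b})
&=\prod_a\frac{he^{-s\omega_a}}{2\sinh(h\omega_a/2)}\prod_{a<b}\frac{\sinh(h(\omega_a-\omega_b)/2)}{\sinh(h(\omega_a+\omega_b)/2)}\\
&=\prod_a\frac{e^{-s\omega_a}}{\omega_a}\prod_{a<b}\frac{\omega_a-\omega_b}{\omega_a+\omega_b}\Big[1-h^2\Big(\frac{\pp_2}{24}+\frac{\mathsf e_2}6\Big)+O(h^4)\Big],
\end{align*}
where $\pp_j=\sum_a\omega_a^j$ and $\mathsf e_2=\sum_{a<b}\omega_a\omega_b$. The sum over the $y_b$ is the same with $s=0$ and with $\sqrt3h$ in place of $h$. The last term in \eqref{eq:W} amounts to replacing $\omega_a$ by $\omega_a+h^2\omega_a^3/72$ in that sum, which gives the further factor $1+h^2(\mathsf e_2/36-\pp_2/72)$. The total relative correction is $h^2$ times
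\[
-\Big(\frac5{36}+\frac4{24}+\frac1{72}\Big)\pp_2-\Big(\frac46-\frac1{36}\Big)\mathsf e_2-\frac3{80}\pp_5=-\frac{23}{72}\pp_1^2-\frac3{80}\pp_5 .
\]
Thus $I_{p,0}=[1]_p$ and $I_{p,1}=[-\frac{23}{72}\pp_1^2-\frac3{80}\pp_5]_p$, where
\[
[\phi]_p=\frac{(-1)^p}{p!\,(2\pi\ii)^p}\int_{(2+\ii\mathbb R)^p}\phi\,\varrho\dd\omega,\qquad
\varrho=\prod_a\frac{e^{\omega_a^3/3-s\omega_a}}{2\omega_a}\prod_{a<b}\Big(\frac{\omega_a-\omega_b}{\omega_a+\omega_b}\Big)^2 .
\]
By Cauchy's determinant, $\sum_p[1]_p$ is the Fredholm series of $F_1(s)$ in \eqref{eq:F1}. Inserting $\pp_1$ acts as $-\partial_s$. We also have
\[
\sum_a\partial_{\omega_a}(\omega_a\varrho)=(\pp_3-s\pp_1)\varrho,\qquad
\sum_a\partial_{\omega_a}(\omega_a^3\varrho)=(\pp_5-s\pp_3+2\pp_1^2)\varrho ,
\]
and both expressions integrate to zero. Hence $\sum_p[\pp_5]_p=-s^2F_1'-2F_1''$, and
\[
\sum_pI_{p,1}=\frac3{80}s^2F_1'+\Big(\frac3{40}-\frac{23}{72}\Big)F_1''=\frac3{80}s^2F_1'-\frac{11}{45}F_1''.\qedhere
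\]
\end{proof}

\begin{proof}[Proof of (iii)]
The function $\Psi$ is convex and vanishes at $\sqrt3$. So for $m\le N$ and $R\ge\ell$, the derivative of $m\Psi(R/m)$ in $R$ is at least $\Psi'(\rho)\ge ch$, and its derivative in $m$ is at most $-\sqrt3\Psi'(\rho)$. Proposition~\ref{prop:global}(b) now gives
\[
\Sigma:=\sum_{m<N}\sum_{r\ge\ell}|w_m[r]|\le Ce^{-\frac34N\Psi(\rho)} .
\]
The $p$th term of \eqref{eq:series} is at most $\Sigma^p/p!$ in absolute value, and the term $p=1$ telescopes. Hence
\[
1-\FF=\sum_{r\ge\ell}g_N[r]+O\big(e^{-\frac32N\Psi(\rho)}\big).
\]
Suppose that $\rho$ stays away from $2$. We have $N\Psi(\rho)\asymp Nt^3\to\infty$. By Proposition~\ref{prop:global}(b) and (c) and convexity, only the terms with $r-\ell=O(1/t)$ matter, and for them the exponent can be linearized. Since $\sum_{j\ge0}e^{-(j+1/2)\Psi'(\rho)}=\sqrt{1-t^2}/(2t)$, we obtain the second formula in (iii). It implies the first.

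If $\rho\to2$, monotonicity in $k$ and continuity of $\Psi$ give the upper bound. The lower bound follows from $\PP[\max T_n\ge n-1]=A_{N-1}/A_N=e^{-N\Psi(2)+o(N)}$.
\end{proof}

The beginning of the lower tail can be treated by perturbation.

\begin{lem}\label{lem:small}
There is $\varepsilon_1>0$ such that $\FF\sim F_1(s)$ uniformly for $-(\varepsilon_1\log N)^{2/3}\le s\le-1$.
\end{lem}

\begin{proof}
Let $M=-s$. Since $b_m(1)=1$, we have $(Eb_m)[r]=2-b_m[r]-2\sum_{r'>r}b_m[r']$. Also $g_m=\sum_{m'<m}w_{m'}$. Summing Proposition~\ref{prop:local} gives $b_m[r]=h\Ai(x+y)+O(h^2e^{CM}e^{-x-y})$. After an integration by parts in $y$, it then gives
\[
h^{-1}\mathbf K(r,r')=\mathbf K_0(x,x')+O(he^{CM}e^{-x'}),\qquad
\mathbf K_0(x,x')=\mathbf K_{\Ai}(x,x')+\Big(1-\int_x^\infty\Ai\Big)\Ai(x').
\]
View $h^{-1}\mathbf K$ as a step function kernel on $L^2(s,\infty)$, and multiply all kernels by $e^{(x'-x)/2}$. Then the difference between it and $\mathbf K_0$ has trace and Hilbert--Schmidt norm $O(he^{CM})$.

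Letting $N\to\infty$ with $s$ convergent, \eqref{eq:square} and (i) recover the known formula $\det(I-\mathbf K_0)=F_1(s)^2$; compare \cite{BBP}. So the denominator in the Sherman--Morrison formula for $(I-\mathbf K_0)^{-1}$ is $F_1^2/F_2$. Since $(I-\mathbf K_{\Ai})^{-1}=I+(I-\mathbf K_{\Ai})^{-1}\mathbf K_{\Ai}$, the conjugation changes the norm of this resolvent by a factor of at most $e^{CM}$. By \eqref{eq:F1tail} and \eqref{eq:Bothner}, $\|(I-\mathbf K_0)^{-1}\|\le e^{CM^{3/2}}$. It follows that $\FF^2/F_1^2=1+O(he^{CM^{3/2}})$ as long as the error term is small.
\end{proof}

\subsection{Asymptotics}\label{subsec:asymp}
We use the integral representation from \cite[Section 4]{ACJ}, in different coordinates. Since $u^i[r]=\binom i{r-i}$, formula \eqref{eq:g} says that, for $m\le r\le2m-2$, the coefficient $g_m[r]$ is the sum of the residues at the integers in $[r/2,m-1]$ of
\begin{align*}
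I(v)&=\frac{(3v+2)\,\Gamma(2v+1)\Gamma(m+v+1)\Gamma(2m-v)\Gamma(v+1-m)}{\Gamma(v+2)\Gamma(2m+v+1)\Gamma(r-v+1)\Gamma(2v-r+1)}\\
&=(3v+2)\frac{\prod_{j=0}^{r-1}(2v-j)\prod_{j=r+1}^{2m-1}(j-v)}{\prod_{j=-1}^{m-1}(v-j)\prod_{j=m+1}^{2m}(v+j)} .
\end{align*}
Put $v+\frac12=m\xi$ and $r+\frac12=m\sigma$. Near compact subsets of $(1,\sigma)$, Stirling's formula gives
\begin{equation}\label{eq:Stirling}
mI=\mathcal B(\xi)\,e^{mf(\xi)}\big(1+O(1/m)\big),\qquad\mathcal B(\xi)=\frac3{\sqrt{2\xi(\sigma-\xi)}},
\end{equation}
with a complete expansion in $1/m$ whose coefficients are analytic in $(\xi,\sigma)$. Here
\begin{align*}
f(\xi)={}&\xi\log(4\xi)+(\xi+1)\log(\xi+1)+(\xi-1)\log(\xi-1)+(2-\xi)\log(2-\xi)\\
&-(2+\xi)\log(2+\xi)-(\sigma-\xi)\log(\sigma-\xi)-(2\xi-\sigma)\log(2\xi-\sigma).
\end{align*}
Its real part is jointly continuous in $(\xi,\sigma)$, because
\begin{equation}\label{eq:Ref}
\Re f(\xi)=\sigma\log2+\Big(\int_0^{\sigma/2}+\int_\sigma^2-\int_{\sigma/2}^1-\int_{-2}^{-1}\Big)\log|\xi-x|\dd x .
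\end{equation}
The product formula gives $|I|\le e^{m\Re f+o(m)}$ on compact sets that avoid $[-2,-1]\cup\{0\}\cup[\sigma/2,1]$.

We have
\[
e^{f'(\xi)}-1=-\frac{(12-\sigma^2)\xi^2-12\sigma\xi+4\sigma^2}{(4-\xi^2)(2\xi-\sigma)^2} .
\]
So the critical points are $\xi_t=2\sigma/(3+t)$ and $\xi_{-t}$, where $t=\sqrt{\sigma^2-3}$. They merge for $\sigma=\sqrt3$ at $2/\sqrt3$, where $f=0$ and $f'''<0$. Substitution gives
\begin{equation}\label{eq:saddle}
\partial_\sigma f(\xi_t)=\log\frac{1-t}{1+t},\qquad \frac{\mathcal B(\xi_t)^2}{f''(\xi_t)}=\frac{27(1-t)^2}{2\sigma t(3+t)^2},
\end{equation}
and the same with $-t$ in place of $t$. Hence $f(\xi_{\pm t})=\mp\Psi(\sigma)$. Letting $\sigma\to2$, so that $\xi_t\to1$, gives $\Psi(2)=\log\frac{27}{16}$.

\begin{lem}\label{lem:contour}
Let $\sqrt3\le\sigma<2$. The path of steepest descent of $\Re f$ that leaves $\xi_t$ into the upper half plane ends at $\sigma-1$. Together with its mirror image it surrounds $[\sigma/2,1]$ and no point of $(-\infty,0]$.
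\end{lem}

\begin{proof}
We argue as in \cite[Section 4.3]{ACJ}. Along the path, $\Im f=0$ and $\Re f<0$. The path is bounded since $\Re f(\infty)>0$, and it approaches the real axis since $f$ has no other critical points. On the real axis $\Im f$ is piecewise linear, and it vanishes only at $-\sigma$, at $\sigma-1$ and on $[1,\sigma]$. By \eqref{eq:Ref}, $\Re f(-\sigma)\ge\sigma\log2>0$. If the path approached $[1,\sigma]$, the harmonic function $\Im f$ would vanish on the boundary of a bounded domain, which is impossible. Only $\sigma-1\in(0,\sigma/2)$ remains.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Outside a neighbourhood of the saddle, the contour of Lemma~\ref{lem:contour} can be kept fixed when $\sigma$ varies slightly. So the saddle point method and \eqref{eq:saddle} give (c) uniformly on compact subsets of $(\sqrt3,2)$. For $\sigma$ near $2$ we integrate over a small circle around $1$, on which $\Re f$ is close to $-\Psi(2)$. This proves (a) and (b) for $\sigma$ in any interval $[\sqrt3+\varepsilon_0,2)$.

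For $|\sigma-\sqrt3|\le2\varepsilon_0$, with $\varepsilon_0$ small, we use the theorem of Chester, Friedman and Ursell \cite{CFU} on coalescing saddles. An analytic change of variable turns $f$ into $\omega^3/3-\zeta(\sigma)\omega$, where $\frac23\zeta^{3/2}=\Psi$. With $Z=m^{2/3}\zeta(\sigma)$, it follows that
\begin{equation}\label{eq:CFU}
g_m[r]=\Big(U_0+\frac{U_1}m\Big)\frac{\Ai(Z)}{m^{1/3}}+\Big(\tilde U_0+\frac{\tilde U_1}m\Big)\frac{\Ai'(Z)}{m^{2/3}}+O\big(m^{-7/3}e^{-\frac23Z_+^{3/2}}\big).
\end{equation}
The four coefficients are analytic in $\sigma$, and $U_0,\tilde U_0$ are determined by the values of $\mathcal B^2/f''$ at the two saddles and the sign $U_0>0$. Formula \eqref{eq:CFU} gives (a), (c) and the first bound in (b). The second bound follows by taking a difference in $m$, since $\partial_mZ=O(m^{-1/3})$ for fixed $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
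If $x+y\ge\log^2N$, then $W$, $W_0$ and $W_1$ are $O(e^{-c(x+y)^{3/2}})$, by Proposition~\ref{prop:global}(b) in the case of $W$. So assume that $x+y<\log^2N$. We compare $g_m[r]$ with an integral which is easier to expand. Let
\[
\varphi(\theta)=\int_0^\theta\sqrt{3+\tanh^2(v/2)}\dd v,\qquad
\mathcal A(\theta)=\frac{3\sqrt3}{2(1+2e^\theta)\sqrt{1+2\cosh\theta}},
\]
and let $\mathcal G_m(r)=\frac1{2\pi\ii}\int\mathcal A(\theta)e^{m\varphi(\theta)-(r+1/2)\theta}\dd\theta$. The path runs from $\epsilon e^{-\pi\ii/3}$ to $\epsilon e^{\pi\ii/3}$ for a small fixed $\epsilon$. The critical points are $\pm\log\frac{1+t}{1-t}$, the critical values of $\varphi-\sigma\theta$ are $\mp\Psi(\sigma)$, and $\mathcal A^2/\varphi''$ takes the values in \eqref{eq:saddle}. Hence $\mathcal G_m(r)$ has an expansion \eqref{eq:CFU} with the same $\zeta$, $U_0$ and $\tilde U_0$. Subtracting the two expansions and taking a difference in $m$, we find
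\[
w_m[r]=\frac1{2\pi\ii}\int2\mathcal A(\theta)\sinh\frac{\varphi(\theta)}2\;e^{(m+\frac12)\varphi(\theta)-(r+\frac12)\theta}\dd\theta+O\big(h^5e^{CM}e^{-x-y}\big).
\]
Now
\[
\varphi(\theta)=\sqrt3\Big(\theta+\frac{\theta^3}{72}-\frac{\theta^5}{640}+O(\theta^7)\Big),\qquad
2\mathcal A\sinh\frac\varphi2=\frac{\sqrt3}2\theta e^{-2\theta/3}\Big(1-\frac{5\theta^2}{36}+O(\theta^3)\Big).
\]
Put $\theta=h\omega$ and note that $\sqrt3Nh^3=24$. With the factor $e^{-2\theta/3}$ included, the exponent becomes
\[
\frac{\omega^3}3-(x+y)\omega-h^2\Big(\frac{3\omega^5}{80}+\frac{y\omega^3}{72}\Big)+O\big(h^4(|\omega|^7+y|\omega|^5)\big).
\]
Take the path along $\Re\omega=2$ for $|\Im\omega|\le\log^2N$, and then straight to the endpoints. The outer parts contribute $O(e^{-c\log^4N})$. Expanding the exponential on the vertical part gives \eqref{eq:W} with the stated error.
\end{proof}

\section{The lower tail}\label{sec:lower}

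\subsection{An orthogonal polynomial ensemble}
In this section $\ell=2m_0$ is even and large. For $N\le\ell$ define
\[
D_N=\det\big(\la Q_m,P_{m'}\ra_<\big)_{0\le m,m'<N}=A_N^{-2}\det\big(\la(1+2z)u^i,u^j\ra_<\big)_{0\le i,j<N} .
\]
The $N\times N$ minors of the bidiagonal matrix of multiplication by $1+2z$ lie in $[0,2^N]$, and its principal minors equal $1$. So the Cauchy--Binet formula gives $\sum M_S^2\le A_N^2D_N\le2^N(\sum M_S)^2$, with sums over $S\subset\{0,\dots,\ell-1\}$. Therefore
\begin{equation}\label{eq:crude}
0<2^{-\ell}\FF^2\le D_N\le2^\ell\FF^2,\qquad\text{and also}\quad D_\ell=A_\ell^{-2}.
\end{equation}

Let $Y=Y_\ell$. Since $Y(\ell-1,\ell)=0$, it splits into the blocks $r<\ell$ and $r\ge\ell$. In the first block, the diagonal entry of row $r$ plus the moduli of the other entries is $(r+\frac12)(\ell^2-1)<\ell^3$. In the second block, the diagonal entry minus these moduli is $(r+\frac12)(\ell^2-1)>\ell^3$. The first block exchanges the spans of $(P_m)_{m<m_0}$ and $(Q_m)_{m<m_0}$, so its spectrum is symmetric. It therefore lies in $(-\ell^3,\ell^3)$, while every finite section of the second block is larger than $\ell^3$.

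By Proposition~\ref{prop:Y}, the operator $\ell^{-6}Y^2$ acts on the vectors $\hat P_m=|\alpha_m|^{-1/2}P_m$ as a Jacobi matrix. Its diagonal entries $d_m$, and its entries $a_m$ in position $(m-1,m)$, are
\begin{equation}\label{eq:ad}
\begin{aligned}
d_m&=\ell^{-6}\alpha_m\gamma_m=\tfrac12H\big((m+\tfrac12)/\ell\big)+O(\ell^{-2}),\\
a_m&=\ell^{-6}|\beta_m|\,|\alpha_{m-1}\alpha_m|^{1/2}=\tfrac14H(m/\ell)\big(1+O(m^{-2}+(m-m_0)^{-2})\big),
\end{aligned}
\end{equation}
for $m\le2\ell$, where
\[
H(\tau)=27\tau^2(4\tau^2-1)^2 .
\]
For $\tau_c=1/\sqrt3$ we have $H(\tau_c)=1$ and $H'(\tau_c)=18\sqrt3$. Since $a_{m_0}=0$, this Jacobi matrix also splits. We call its blocks $J^{\rm low}$ (for $m<m_0$) and $J$ (for $m\ge m_0$).

For $m\ge m_0$ we have $\hat P_m=p_m(\ell^{-6}Y^2)\hat P_{m_0}$, where $p_m$ is the orthonormal polynomial of $J$ of degree $m-m_0$. Cut $Y$ off at $r=10\ell$, which does not affect the indices $m\le2\ell$. Define measures $\mu_<$ and $\mu_\ge$ by
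\[
\int f\dd\mu_<=\la Yf(\ell^{-6}Y^2)\hat P_{m_0},\hat P_{m_0}\ra_<,\qquad
\int f\dd\mu_\ge=\la Yf(\ell^{-6}Y^2)\hat P_{m_0},\hat P_{m_0}\ra_\ge .
\]
Then $\int p_mp_{m'}\dd\mu_<=(\alpha_m/\alpha_{m'})^{1/2}\la Q_m,P_{m'}\ra_<$, and similarly for $\mu_\ge$. So the $p_m$ with $m\le2\ell$ are orthonormal for $\mu=\mu_<+\mu_\ge$. If $m<m_0$ or $m'<m_0$, then $\la Q_m,P_{m'}\ra_<=\delta_{m,m'}$. Hence
\begin{equation}\label{eq:Gamma}
D_N=\det\Gamma_N,\qquad\Gamma_N=\Big(\int p_mp_{m'}\dd\mu_<\Big)_{m_0\le m,m'<N} .
\end{equation}

The measure $\mu_\ge$ is positive and lives on $(1,\infty)$. The measure $\mu_<$ lives on the $m_0$ eigenvalues of $J^{\rm low}$, which lie in $[0,1)$ and which we call the \emph{nodes}. It is positive too, because $\Gamma_\ell$ is positive definite by \eqref{eq:crude}. Thus $D_N$ is the probability that the orthogonal polynomial ensemble of $\mu$ with $N-m_0$ points has no point in $(1,\infty)$. In particular $0<\Gamma_N\le I$, and $D_N$ is nonincreasing in $N$.

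We prove three statements about $D_N$.

\begin{prop}\label{prop:compare}
Let $(\sqrt3-\varepsilon_0/2)N\le\ell<2N$, and let $\theta$ be the least eigenvalue of $\Gamma_N$. Then $|\log\FF^2-\log D_N|\le C\log(\ell/\theta)$.
\end{prop}

\begin{prop}\label{prop:large}
If $N/\ell\to\tau\in(\tau_c,1]$, then $\ell^{-2}\log D_N\to-2\tau^2\Phi(1/\tau)$.
\end{prop}

\begin{prop}\label{prop:moderate}
Put $N_c=\lfloor\tau_c\ell\rfloor$, $L=N-N_c>0$, $\delta=L/\ell$ and $\Lambda=L\sqrt\delta$. Suppose that $\delta\to0$ and that $\Lambda/\log\ell$ is bounded away from zero. Then $\Gamma_N\ge e^{-C\Lambda}$ and $\log D_N\sim-6\sqrt3\,\Lambda^2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $k=0$ we have $\FF=1/A_N$, and the claim follows from Stirling's formula. Otherwise, monotonicity in $\ell$ lets us assume that $\ell$ is even. After passing to a subsequence, we are in one of three cases. If $|s|^{3/2}\le\varepsilon_1\log N$, use Lemma~\ref{lem:small} and \eqref{eq:F1tail}. If $\rho$ has a limit below $\sqrt3$, use Proposition~\ref{prop:large} and \eqref{eq:crude}. In the remaining case, $\rho\to\sqrt3$ and $|s|^{3/2}>\varepsilon_1\log N$. Then $|s|^3\sim72\sqrt3\Lambda^2$, and Propositions~\ref{prop:compare} and~\ref{prop:moderate} give $\log\FF\sim-3\sqrt3\Lambda^2\sim-|s|^3/24$.
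\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}
Write $\mathsf E(f,g)=\la f,Eg\ra_<$ and $\varsigma(f)=\sum_{r<\ell}f[r]$. Since $E=1+2z+2z^2+\cdots$,
\begin{equation}\label{eq:Eform}
\mathsf E(f,f)=\varsigma(f)^2,\qquad\mathsf E(1,f)=f(0),\qquad\mathsf E(f,1)=2\varsigma(f)-f(0).
\end{equation}
For $m\ge1$ put
\begin{equation}\label{eq:fm}
f_m=(2-u)\frac{P_m-P_m(0)}u,\qquad\text{so that}\qquad Ef_m=\Big(1+\frac2z\Big)\big(P_m-P_m(0)\big).
\end{equation}
Here $f_m(1)=0$, and $f_m(0)=\pm1$ by \eqref{eq:P}. Consider three matrices indexed by $1\le m,m'<N$:
\begin{gather*}
B_{m,m'}=\mathsf E(b_m,f_{m'})=\la Q_m,P_{m'}\ra_<+2b_m[\ell-1]P_{m'}[\ell],\\
B'_{m,m'}=\mathsf E(b_m-1,f_{m'})=B_{m,m'}-f_{m'}(0),\qquad B''_{m,m'}=B_{m,m'}-2\varsigma(b_m)f_{m'}(0).
\end{gather*}
By \eqref{eq:square}, the matrix of $\mathsf E$ in the bases $(1,b_1,\dots,b_{N-1})$ and $(1,f_1,\dots,f_{N-1})$ of $V_N$ has determinant $\pm\FF^2$. Its Schur complement with respect to the first entry is $B''$. So $\FF^2=|\det B''|$.

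The matrix $B_0=(\la Q_m,P_{m'}\ra_<)_{1\le m,m'<N}$ has determinant $D_N$, and $\|B_0^{-1}\|\le\ell^C/\theta$. Both $B'$ and $B''$ differ from $B_0$ by a matrix of rank at most two and norm at most $\ell^C$. Indeed, $b_m[r]=O(1)$ for $r\ge\ell-1$ by Proposition~\ref{prop:global}(a), so $\varsigma(b_m)=1-\sum_{r\ge\ell}b_m[r]=O(\ell)$. Also $P_m[\ell]=0$ for $m<m_0$, and $\ell^3P_m[\ell]^2\le\la YP_m,P_m\ra_\ge\le\alpha_m$ for $m\ge m_0$. Therefore
\begin{equation}\label{eq:upper}
\FF^2\le\Theta D_N,\qquad|\det B'|\le\Theta D_N,\qquad\text{where }\Theta=\ell^C\theta^{-2} .
\end{equation}

For the opposite inequality, let $f_*\in V_N$ satisfy $\mathsf E(f_*,f)=f(1)$ for all $f\in V_N$. Cramer's rule in the bases $(1,b_m)$ and $(1,b_m-1)$ gives
\[
|f_*(0)|=|\det B|/\FF^2,\qquad|f_*(1)|=|\det B'|/\FF^2 .
\]
Taking $f=f_*$ and $f=1$ and using \eqref{eq:Eform}, we get $f_*(1)=\varsigma(f_*)^2$ and $f_*(0)=2\varsigma(f_*)-1$. With \eqref{eq:upper} this yields
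\[
|\det B|\le\FF^2+2\FF\,|\det B'|^{1/2}\le3\FF\sqrt{\Theta D_N} .
\]
Finally, $A_N^2\det B=\det(\la u^i,(1+2/z)u^j\ra_<)_{1\le i,j<N}$. Its Cauchy--Binet expansion consists of nonnegative terms and contains all the terms of the expansion of $A_N^2\det B_0$. The only difference is that the coefficient $u^j[\ell]$ is now allowed. So $\det B\ge D_N$, and $\FF^2\ge D_N/(9\Theta)$.\qed

\subsection{Proof of Proposition~\ref{prop:large}}
We bound each ratio $D_{m+1}/D_m$ from above. The product of all the ratios is known by \eqref{eq:crude}, and this will force the bounds to be sharp. The choice of test polynomials is guided by the continuum limit of the Toda lattice \cite{DM}.

Let $\omega_b$ be the arcsine law on $[0,b]$. Its logarithmic potential is $\int\log|x-x'|\dd\omega_b(x')=\log(b/4)+G_b(x)$, where $G_b$ is continuous and vanishes on $[0,b]$. Consider the section of the Jacobi matrix \eqref{eq:ad} with indices in $[\tau'\ell,\tau''\ell)$. Its eigenvalue counting measure, divided by $\ell$, converges to $\int_{\tau'}^{\tau''}\omega_{H(\sigma)}\dd\sigma$. This is the theorem of Kuijlaars and Van Assche \cite{KVA}, and it follows by computing moments.

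Define $\tilde H(\sigma)=H(\sigma)$ on $[\frac12,\tau_c]$ and $\tilde H(\sigma)=H(\sigma/2)$ on $[\tau_c,1]$. This function increases from $0$ to $1$ and then decreases to $0$. We have $H(\sin\vartheta/\sqrt3)=\sin^23\vartheta$. So for $0<x<1$, the three positive solutions $\sigma_1<\sigma_2<\sigma_3$ of $H=x$ satisfy $\sigma_3=\sigma_1+\sigma_2$. The intervals
\[
\{\sigma\in[0,\tfrac12]:H(\sigma)>x\}=(\sigma_1,\sigma_2),\qquad\{\sigma\in[\tfrac12,1]:\tilde H(\sigma)>x\}=(\sigma_3,2\sigma_2)
\]
therefore have the same length. The limiting density of the nodes is thus
\[
\int_0^{1/2}\omega_{H(\sigma)}\dd\sigma=\nu_1,\qquad\text{where}\quad\nu_\tau=\int_{1/2}^\tau\omega_{\tilde H(\sigma)}\dd\sigma .
\]

Let $m/\ell\to\tau\in(\tau_c,1)$ and $b=\tilde H(\tau)$. By \eqref{eq:Gamma},
\begin{equation}\label{eq:min}
\frac{D_{m+1}}{D_m}=(a_{m_0+1}\cdots a_m)^{-2}\min_q\int q^2\dd\mu_< ,
\end{equation}
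where $q$ runs over monic polynomials of degree $m-m_0$. The measures $\nu_\tau$ and $\nu_1$ agree on $(b,1]$. So we can choose $q$ to vanish at all nodes in $(b,1]$, and place its other zeros in $[0,b]$ so that its zero counting measure, divided by $\ell$, converges to $\nu_\tau$.

Let $x_\ell\le b$ be the node at which $q(x_\ell)^2\mu\{x_\ell\}$ is largest. Pass to a subsequence on which $x_\ell\to x$, and let $\sigma_x\in[\frac12,\tau_c]$ solve $H(\sigma_x)=x$. Since $\tilde H\ge x$ on $[\sigma_x,\tau]$, upper semicontinuity gives
\[
\limsup\frac1\ell\log|q(x_\ell)|\le\int_{1/2}^\tau\log\frac{\tilde H(\sigma)}4\dd\sigma+\int_{1/2}^{\sigma_x}G_{H(\sigma)}(x)\dd\sigma .
\]
On the other hand, $\mu\{x_\ell\}\le p_{m'}(x_\ell)^{-2}$ for $m_0\le m'\le\ell$. Take $m'=\lfloor\tau'\ell\rfloor$ with $\frac12\le\tau'<\sigma_x$, or $m'=m_0$ if $x=0$. The zeros of $p_{m'}$ are at most $H(\tau')+o(1)$, so they stay away from $x$. By \eqref{eq:ad}, $\ell^{-1}\log p_{m'}(x_\ell)\to\int_{1/2}^{\tau'}G_{H(\sigma)}(x)\dd\sigma$. As $\tau'\to\sigma_x$, the terms with $G$ cancel. Thus \eqref{eq:min} gives
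\[
\limsup\frac1\ell\log\frac{D_{m+1}}{D_m}\le2\int_{\tau_c}^\tau\log\frac{\tilde H(\sigma)}{H(\sigma)}\dd\sigma=-4\int_{\tau_c}^\tau\log\frac{2(4\sigma^2-1)}{1-\sigma^2}\dd\sigma=:-\psi(\tau).
\]

Now let $N/\ell\to\tau\in(\tau_c,1]$. All the ratios are at most $1$, so Fatou's lemma gives
\[
\limsup\ell^{-2}\log D_N\le-\int_{\tau_c}^\tau\psi,\qquad\limsup\ell^{-2}\log\frac{D_\ell}{D_N}\le-\int_\tau^1\psi .
\]
By \eqref{eq:Phiint}, $\int_{\tau_c}^\tau\psi=2\tau^2\Phi(1/\tau)$. So the two bounds add up to $-2\Phi(1)=-\log\frac{27}{16}$. This is the limit of $\ell^{-2}\log D_\ell=-2\ell^{-2}\log A_\ell$. Hence both sequences converge to their bounds.\qed

\subsection{Proof of Proposition~\ref{prop:moderate}}
Fix a small $\varepsilon>0$ and a large integer $K$. The constants $C$ and $c$ do not depend on them, and all inequalities are for $\ell$ large in terms of $\varepsilon$ and $K$. By hypothesis, $\ell\le e^{C\Lambda}$. We compare $J$ with a Jacobi matrix whose coefficients stop growing just before its spectrum reaches $1$.

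\smallskip\noindent\emph{Step 1: two comparison matrices.}
Put $m_1=N_c-2KL$, $m_-=N_c-\lfloor\varepsilon L\rfloor$ and $m_+=N_c+2KL$. There are positive numbers $\cc_j$, for $2m_1\le j\le2m_+$, such that
\begin{equation}\label{eq:c}
a_m=\cc_{2m-1}\cc_{2m},\qquad d_m=\cc_{2m}^2+\cc_{2m+1}^2,\qquad4\cc_j^2=H\Big(\frac{2j+1}{4\ell}\Big)+o(1/\ell).
\end{equation}
To see this, start with no error at $j=2m_1$ and solve the first two equations recursively. By \eqref{eq:ad}, each step multiplies the error by $-1+O(1/\ell)$ and adds $O(\ell^{-2})$, and there are $o(\ell)$ steps. In particular, $\cc_j$ is increasing.

Let $\mathsf C_\pm$ be the Jacobi matrix on the sites $j\ge2m_1$ with zero diagonal and with $\mathsf C_\pm(j-1,j)=\cc_{\min(j,2m_\pm)}$. Let $J_\pm$ be the restriction of $\mathsf C_\pm^2$ to the even sites $j=2m$, and let $\nu_\pm$ be its spectral measure at $m_1$. Then $J_+$ agrees with $J$ for $m_1<m<m_+$. The measure $\nu_\pm$ lives on $[0,x_\pm]$, where
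\[
x_\pm=4\cc_{2m_\pm}^2,\qquad1-x_-\asymp\varepsilon\delta,\qquad x_+-1\asymp K\delta .
\]
We claim that
\begin{equation}\label{eq:density}
\mathrm d\nu_+\ge\phi\dd\nu_-\quad\text{on }[0,x_-],\qquad\text{where }\phi(x)=\frac{x_--x}{x_+-x}.
\end{equation}
We use Tur\'an determinants, as in \cite{DN}. Let $\pi_j(\lambda)$ be the orthonormal polynomials of $\mathsf C_+$, and let $S_j=\cc_j^2(\pi_{j-1}^2+\pi_j^2)-\lambda\cc_j\pi_{j-1}\pi_j$. If the coefficients are held constant from the index $j$ on, the spectral measure has the Bernstein--Szeg\H o density $\sqrt{4\cc_j^2-\lambda^2}/(2\pi S_j)$. It has no atoms, since the norm of the matrix is $2\cc_j$. The recurrence gives $S_{j+1}-S_j=(\cc_{j+1}^2-\cc_j^2)\pi_j^2$, and completing the square gives $S_j\ge(\cc_j^2-\lambda^2/4)\pi_j^2$. So for $\lambda^2<x_-$, the ratio $S_j/(4\cc_j^2-\lambda^2)$ is nonincreasing for $2m_-\le j\le2m_+$. This gives $\mathrm d\nu_+/\mathrm d\nu_-\ge\sqrt\phi\ge\phi$, as claimed.

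\smallskip\noindent\emph{Step 2: the gap determinant of $J_+$.}
Let $G$ be the compression of $\mathbf 1_{[0,x_-]}(J_+)$ to the $n'=(2K+1)L$ indices $m_1\le m<N$. We show that
\begin{equation}\label{eq:G}
G\ge e^{-C\Lambda},\qquad\log\det G\ge-\big(6\sqrt3(1+\varepsilon)^3+o(1)\big)\Lambda^2 .
\end{equation}
Let $R$ be the triangular matrix whose columns express the first $n'$ orthonormal polynomials of $\nu_+$ through those of $\nu_-$. By \eqref{eq:density}, $G\ge R^{T}\Omega R$, where $\Omega$ is the compression of $\phi(J_-)$. Comparing leading coefficients and using \eqref{eq:c}, we get
\[
\log\det R^2=-\sum_{m_-<m<N}\ \sum_{2m_-<j\le2m}\log\frac{\cc_j^2}{\cc_{2m_-}^2}\sim-6\sqrt3\,\frac{(N-m_-)^3}\ell\sim-6\sqrt3(1+\varepsilon)^3\Lambda^2 .
\]
With $j=2m_-$, the orthonormal polynomial of $\mathsf C_-$ of index $j+i$ is $\mathsf U_i(\lambda/2\cc_j)\pi_j-\mathsf U_{i-1}(\lambda/2\cc_j)\pi_{j-1}$, where $\mathsf U_i$ is the Chebyshev polynomial of the second kind. For $j+i\le2N$, its expansion in the polynomials of $\mathsf C_+$ involves only the section of $\mathsf C_+$ up to $2N$. That section has norm at most $2\cc_j(1+C\delta)$. Hence $\|R^{-1}\|\le\ell^Ce^{CL\sqrt\delta}\le e^{C\Lambda}$.

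The off-diagonal entries of $J_-$ exceed $\frac15$, its row sums are at most $x_-$, and its first row sum is at most $x_--\frac15$. So $x_--J_-\ge\frac15\mathsf L\oplus0$, where $\mathsf L$ is the matrix of the form $f_1^2+\sum_{i=2}^{n'}(f_i-f_{i-1})^2$. Its eigenvalues are $4\sin^2\frac{(2i-1)\pi}{4n'+2}\ge c(i/n')^2$. The function $x\mapsto x/(x+\eta)$ is operator monotone on $[0,\infty)$ for $\eta>0$. Therefore $\Omega\ge\mathsf L(\mathsf L+5(x_+-x_-))^{-1}$. It follows that $\Omega\ge\ell^{-C}$ and
\[
\log\det\Omega\ge-\sum_{i\ge1}\log\Big(1+\frac{CK\delta\,n'^2}{i^2}\Big)\ge-CK^{3/2}\Lambda .
\]
Together these estimates prove \eqref{eq:G}.

\smallskip\noindent\emph{Step 3: transfer to $\Gamma_N$.}
We first construct a polynomial $q$ of degree at most $KL$ such that
\begin{equation}\label{eq:q}
q\le\mathbf 1_{[0,1]}\ \text{ on }[0,\infty),\qquad q\ge\mathbf 1_{[0,x_-]}-\ell^Ce^{-c\varepsilon\sqrt K\Lambda}\ \text{ on }[0,x_+].
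\end{equation}
Write $x=x_+\cos^2(\vartheta/2)$ with $\vartheta\in[0,\pi]$. The interval $(x_-,1)$ becomes $|\vartheta-\vartheta_0|<\eta$, with $\eta\asymp\varepsilon\sqrt{\delta/K}$. Let $d=\lfloor KL/3\rfloor$, let $\mathsf T_i$ be the Chebyshev polynomials of the first kind, and put
\[
\kappa(x)=\sum_\pm\mathsf T_{2d}\Big(\frac{\cos((\vartheta\pm\vartheta_0)/2)}{\cos(\eta/2)}\Big).
\]
This is a polynomial in $x$ of degree at most $d$. It is bounded by $2$ on $[0,x_-]\cup[1,x_+]$, and it is at least $e^{cd\eta}$ for $|\vartheta-\vartheta_0|\le\eta/2$. Since $d\eta\asymp\varepsilon\sqrt K\Lambda$, the polynomial $q(x)=\int_x^1\kappa^2\big/\int_0^1\kappa^2$ satisfies \eqref{eq:q}.

Let $\Gamma'$ and $G'$ be the blocks of $\Gamma_N$ and $G$ with indices in $[N_c-KL,N)$. By the bound on the degree of $q$, the matrices $q(J)$ and $q(J_+)$ agree on these indices. So \eqref{eq:q} gives $\Gamma'\ge G'-\ell^Ce^{-c\varepsilon\sqrt K\Lambda}$.

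The indices $m<N_c-KL$ are negligible. The section of $J$ up to the index $N_c-KL/2$ has norm at most $x_0=1-cK\delta$. So $\int\mathsf T_d(x/x_0)^2p_m^2\dd\mu\le1$, and hence
\[
\int p_m^2\dd\mu_\ge\le\mathsf T_d(1/x_0)^{-2}\le4e^{-cK^{3/2}\Lambda} .
\]
Since $I-\Gamma_N$ is the Gram matrix for $\mu_\ge$, the Cauchy--Schwarz inequality gives $\|\Gamma_N-I\oplus\Gamma'\|\le\ell^Ce^{-cK^{3/2}\Lambda}$.

The constant in the first inequality of \eqref{eq:G} does not depend on $K$. So for $K$ large in terms of $\varepsilon$, we conclude that $\Gamma_N\ge(1-\ell^{-1})(I\oplus G')$. As $0<G\le I$, Fischer's inequality gives $\det G'\ge\det G$. Since $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:lowerD}
\Gamma_N\ge e^{-C\Lambda},\qquad\log D_N\ge-(6\sqrt3+o(1))\Lambda^2 .
\end{equation}

\smallskip\noindent\emph{Step 4: the upper bound.}
The matrix $\Gamma_{N_c}$ is a block of $\Gamma_N$, and $\FF(N_c,\ell)\to F_1(0)$ by Theorem~\ref{thm:main}(i). So \eqref{eq:lowerD} and Proposition~\ref{prop:compare} give $\log D_{N_c}=O(\Lambda)$.

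The Jacobi matrix $\tilde J$ of $\mu_<$ satisfies $0\le\tilde J\le1$, and its off-diagonal entries are given by $\tilde a_m^2=a_m^2D_{m+1}D_{m-1}/D_m^2$. Subtracting the values of its quadratic form at $(\phi_m)$ and at $((-1)^m\phi_m)$ gives
\[
4\sum_m\tilde a_m\phi_{m-1}\phi_m\le\sum_m\phi_m^2 .
\]
Choose $\chi\ge0$ with compact support in $(-\varepsilon,1)$ and with smooth square root, such that $\chi(v)=1-\varepsilon-v$ on $[-\varepsilon/2,1-2\varepsilon]$ and $\chi$ is convex on $[0,\infty)$. Put $\chi_m=\chi((m-N_c)/L)$ and $\phi_m=\chi_{m+1/2}^{1/2}$. Then $\phi_{m-1}\phi_m=\chi_m+O(L^{-2})$, and the last inequality becomes $\sum\chi_m(4\tilde a_m-1)\le O(1/L)$. Using $\log x\le x-1$ and \eqref{eq:ad}, we get
\begin{align*}
\sum_m(\chi_{m+1}-2\chi_m+\chi_{m-1})\log D_m&=2\sum_m\chi_m\log\frac{\tilde a_m}{a_m}\le O(1/L)-2\sum_m\chi_m\log(4a_m)\\
&=-\frac{\Lambda^2}L\Big(36\sqrt3\int v\chi(v)\dd v+o(1)\Big).
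\end{align*}
On the left, the terms with $m\le N_c$ contribute $O(\Lambda/L)$. For $m>N_c$ the second differences are nonnegative, vanish for $m>N$ and add up to $1/L$. As $D_m\ge D_N$ for $m\le N$, these terms contribute at least $L^{-1}\log D_N$. Finally, $\int v\chi(v)\dd v\to\frac16$ as $\varepsilon\to0$. Therefore $\log D_N\le-(6\sqrt3+o(1))\Lambda^2$.\qed

\section{Derivation of the exact formulas}\label{sec:deriv}

\subsection{The operators $Y_c$}
Let $\partial=\mathrm d/\mathrm dz$ and $X=(1+u)\partial+z+\frac12$. Applying both sides to $z^r$ shows that \eqref{eq:Y} is the matrix of
\[
Y_c=\partial\,u\,\partial\,u\,\partial-\partial-(c^2-1)X .
\]
Put $v_j=(1+2z)u^j$. From $\partial u^j=jv_{j-1}$ and $\partial v_j=ju^{j-1}+(4j+2)u^j$ we obtain $Xu^j=(j+\frac12)v_j+jv_{j-1}$ and
\begin{align}
Y_cu^j={}&(j+\tfrac12)\big((2j+1)^2-c^2\big)v_j+j(j^2-c^2)v_{j-1},\label{eq:Yu}\\
Y_cv_j={}&4(j+1)\big(4(j+1)^2-c^2\big)u^{j+1}+(2j+1)\big(4j^2+4j-\tfrac52(c^2-1)\big)u^j\label{eq:Yv}\\
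&+j(j^2-c^2)u^{j-1}.\notag
\end{align}

\begin{lem}\label{lem:YP}
We have $Y_cP_m=\alpha_mQ_m$, and $\la Q_m,P_{m'}\ra=0$ for $m\neq m'$.
\end{lem}

\begin{proof}
The coefficients $\pi_j$ of $u^j$ in $P_m$ satisfy
\[
(j+1)(2m-j)(2m+j+2)\,\pi_{j+1}=-2(2j+1)(m-j)(m+j+1)\,\pi_j .
\]
By \eqref{eq:Yu}, this says that $Y_{2m+1}P_m=0$. Hence $Y_cP_m=((2m+1)^2-c^2)XP_m$. For $m\ge1$, the coefficient of $v_j$ in $XP_m/(m+\frac12)$ is
\[
\frac{(j+\frac12)\pi_j+(j+1)\pi_{j+1}}{m+\frac12}=(-1)^{m-j}j(2j+1)(3j+2)\binom{2j}j\frac{(m+j)!\,(2m-j-1)!}{(m-j)!\,(2m+j+2)!} .
\]
This is also the coefficient of $u^j$ in $b_m$, by \eqref{eq:g} and the identity
\[
(m+j+1)(2m-j)(2m-j+1)-(m-j)(2m+j+1)(2m+j+2)=j(j+1)(2j+1).
\]
So $XP_m=(m+\frac12)Q_m$, which is clear for $m=0$ too. This is the first claim. For the second, take $c=2m'+1$. Then $\alpha_m\neq0$, and $\alpha_m\la Q_m,P_{m'}\ra=\la P_m,Y_cP_{m'}\ra=0$.
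\end{proof}

\subsection{Sums of minors}
Let $\Omega(f,g)=\sum_{r<r'}(f[r]g[r']-f[r']g[r])$. Then
\begin{equation}\label{eq:EOmega}
\la f,Eg\ra=f(1)g(1)-\Omega(f,g).
\end{equation}
By the theorem of Okada and Stembridge \cite{Oka,Ste}, the sum of the maximal minors of the coefficient matrix of polynomials $f_1,\dots,f_N$ is the Pfaffian of $(\Omega(f_i,f_j))$, bordered by the vector $(f_i(1))$ when $N$ is odd. By \eqref{eq:EOmega}, $\det(\la f_i,Ef_j\ra)$ is the sum of the determinants of the unbordered and the bordered skew matrices. The one of odd size vanishes. Hence $\det(\la f_i,Ef_j\ra)$ is the square of the sum of minors.

Applying this to the polynomials $u^i$, truncated to degrees less than $\ell$, gives the first equality in \eqref{eq:square}. Without truncation, it shows that the form $\la f,Eg\ra$ is nondegenerate on each $V_m$.

\begin{lem}\label{lem:repro}
Let $m\ge1$. Then $\la g_m,Ef\ra=f(1)$ for all $f\in V_m$. Moreover $g_m(1)=1$ if $m$ is odd, and $g_m(1)=0$ if $m$ is even.
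\end{lem}

\begin{proof}
Rewrite \eqref{eq:g} as
\[
\phi_m:=(-1)^{m-1}g_m=\frac12\sum_{i<m}(3i+2)C_i(-u)^i\prod_{a=1}^i\frac{m^2-a^2}{4m^2-a^2} .
\]
Fix $j\ge1$. Since $\phi_{m+1}-\phi_m=\pm b_m$, Lemma~\ref{lem:YP} shows that $\la(1+2z)\phi_m,u^j\ra$ is the same for all $m>j$. Only the terms with $i\le2j$ contribute, so for $m>2j$ this number is a fixed rational function of $m$. That function is therefore constant, and we may evaluate it at $m=0$, where all the products equal $1$. Since $(3i+2)C_i=3\binom{2i}i-C_i$ and $1+4u=(1+2z)^2$,
\[
(1+2z)\sum_{i\ge0}(3i+2)C_i(-u)^i=3-\frac{1+2z}{1+z}=1+\frac1{1+z} .
\]
The pairing of this series with $u^j$ is the sum of the values of $u^j$ at $z=0$ and $z=-1$, which is zero. So $\la(1+2z)\phi_m,u^j\ra=0$ for $1\le j<m$.

As $E(2-u)u^{j-1}=(1+2/z)u^j$, this says that $\la\phi_m,Ef\ra=0$ for all $f\in V_m$ with $f(1)=0$. The value at $f=1$ is $2\phi_m(1)-\phi_m(0)=2\phi_m(1)-1$. Thus
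\[
\la\phi_m,Ef\ra=(2\phi_m(1)-1)f(1)\qquad\text{for }f\in V_m.
\]
Taking $f=\phi_m$ and using \eqref{eq:EOmega}, we find $\phi_m(1)\in\{0,1\}$. Suppose that $\phi_{m+1}(1)=\phi_m(1)$. Then $\la b_m,Ef\ra$ would vanish for $f\in V_m$, and also for $f=b_m$ since $b_m(1)=0$. This contradicts nondegeneracy on $V_{m+1}$. So the values $\phi_m(1)$ alternate, starting from $\phi_1=1$, and the lemma follows.
\end{proof}

By Lemma~\ref{lem:repro}, we have $b_m(1)=1$, $w_m(1)=(-1)^m$, and $\la w_m,Ef\ra=0$ for $f\in V_m$. We claim that
\begin{equation}\label{eq:biorth}
\la w_m,Eb_{m'}\ra=\delta_{m,m'},\qquad\Omega(w_m,w_{m'})=(-1)^{m+m'}\quad\text{for }m>m' .
\end{equation}
The second formula, and the first for $m'<m$, are now immediate. For $m'=m$, use $b_m=w_m+2g_m$ and $\la w_m,Ew_m\ra=w_m(1)^2$. For $m'>m$, \eqref{eq:EOmega} gives $\la w_m,Eb_{m'}\ra=2w_m(1)-\la b_{m'},Ew_m\ra=0$.

\subsection{Proofs of Propositions~\ref{prop:exact} and~\ref{prop:Y}}

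\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Since $\prod_{m<N}\lambda_m=1/A_N$, the first equality in \eqref{eq:square} reads $\FF^2=\det(\la w_m,Eb_{m'}\ra_<)$. By \eqref{eq:biorth}, this equals $\det(\delta_{m,m'}-\la w_m,Eb_{m'}\ra_\ge)=\det(I-\mathbf K)$.

For \eqref{eq:series} we work in the exterior algebra on $e_0,\dots,e_{N-1}$. Put $\xi_r=\sum_mw_m[r]e_m$. By Lemma~\ref{lem:minors}, $\FF$ is the coefficient of $e_0\cdots e_{N-1}$ in $(1+\xi_0)\cdots(1+\xi_{\ell-1})$. For any elements $\xi_r$ of degree one, induction shows that
\[
(1+\xi_0)(1+\xi_1)\cdots=\exp\Big(\sum_{r<r'}\xi_r\xi_{r'}\Big)\Big(1+\sum_r\xi_r\Big).
\]
Here $\sum_r\xi_r=\sum_m(-1)^me_m$, and by \eqref{eq:biorth}, $\sum_{r<r'}\xi_r\xi_{r'}=\sum_{m>m'}(-1)^{m+m'}e_me_{m'}$. So the product over all $r$ equals $\prod_m(1+(-1)^me_m)$, taken in decreasing order of $m$. Since $(1+\xi_r)^{-1}=1-\xi_r$,
\[
(1+\xi_0)\cdots(1+\xi_{\ell-1})=\prod_m\big(1+(-1)^me_m\big)\prod_{r\ge\ell}(1-\xi_r),
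\]
with both products in decreasing order.

Consider a monomial $e_{m_1}\cdots e_{m_p}$ with $m_1>\dots>m_p$. Its coefficient in the second product is $(-1)^{p+\binom p2}\sum_{r_1<\dots<r_p}\det(w_{m_a}[r_b])$. The complementary monomial has the coefficient $(-1)^{\binom N2-\sum m_a}$ in the first product. Putting the product of the two monomials in decreasing order costs $(-1)^{\sum m_a-\binom p2}$, and reversing that order costs $(-1)^{\binom N2}$. The total sign is $(-1)^p$, which proves \eqref{eq:series}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Y}]
Clearly $\la Q_0,P_0\ra=1$. For $m\ge1$, the polynomial $f_m$ in \eqref{eq:fm} satisfies $f_m(1)=0$ and $f_m+w_m\in V_m$. So \eqref{eq:EOmega} and \eqref{eq:biorth} give
\[
\la Q_m,P_m\ra=\la b_m,Ef_m\ra=-\la f_m,Eb_m\ra=1 .
\]
In view of Lemma~\ref{lem:YP}, only the formula for $Y_cQ_m$ remains. By \eqref{eq:Yv}, $Y_cQ_m\in V_{m+2}$. Its coefficient on $P_{m'}$ is $\la Q_{m'},Y_cQ_m\ra$, which is symmetric in $m$ and $m'$. So only three terms occur. Comparing leading coefficients gives $\beta_m=4m(4m^2-c^2)\lambda_{m-1}/\lambda_m$, which is the stated value. Finally, for $m\ge1$,
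\[
\frac{P_m}{\lambda_m}=u^m-\frac{(m+1)(3m+1)}{4(2m-1)}u^{m-1}+\cdots,\qquad
\frac{Q_m}{\lambda_m}=v_m-\frac{(m-1)(3m-1)}{4(2m+1)}v_{m-1}+\cdots .
\]
Comparing the coefficients of $u^m$ by means of \eqref{eq:Yv} gives
\begin{multline*}
\gamma_m=(2m+1)\big(4m^2+4m-\tfrac52(c^2-1)\big)\\
+\frac{(m+1)(m+2)(3m+4)\big(4(m+1)^2-c^2\big)-m(m-1)(3m-1)(4m^2-c^2)}{2m+1},
\end{multline*}
and this simplifies to the stated expression.
\end{proof}

\end{document}
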